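\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}

\title{\bf Polynomial growth of the derivative on tori:\\
continuous limits and maximal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification}: 37A05, 37C05, 37C15, 37C40.}}

\begin{abstract}
Let $f$ be an ergodic volume-preserving $C^1$-diffeomorphism of $\T^d$ such that $n^{-\tau}Df^n$ converges to a non-zero function $g$, where $\tau>0$. We prove that convergence in measure already forces $\tau\in\{1,\dots,d-1\}$. If $d=3$, the convergence holds in $L^1$ and $g$ is continuous, then $f$ is topologically conjugate to a skew product
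\[(x_1,x_2,x_3)\mapsto(x_1+\alpha,\ \pm x_2+\beta(x_1),\ x_3+\gamma(x_1,x_2)).\]
The conjugacy is as smooth as $g$, and in general no smoother, even when $f$ is $C^\infty$. This extends a theorem of Fr\k{a}czek and corrects the regularity asserted there. In every dimension, uniform convergence with $\tau=d-1$ to a function without zeros implies that $f$ is metrically isomorphic to a $(d-1)$-step skew product.
\end{abstract}

\section{Introduction}

Let $f$ be a diffeomorphism of the torus $\T^d=\R^d/\Z^d$ which preserves Lebesgue measure and is ergodic. How much of the dynamics of $f$ can be read from the matrices $Df^n$? They stay bounded for a translation and grow exponentially for a hyperbolic automorphism. The standard examples of polynomial growth are the iterated skew products over a rotation studied by Furstenberg \cite{Fu}; see \cite{Po} for the asymptotics of their unipotent cocycles. This paper is about the converse problem of recovering a skew product from the growth.

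The problem was raised by Fr\k{a}czek, who solved it on the $2$-torus.

\begin{prop}[\cite{Fr1}]
If $f$ is an ergodic area-preserving $C^2$-diffeomorphism of $\T^2$ and $n^{-\tau}Df^n$ has a non-zero almost everywhere limit for some $\tau>0$, then $\tau=1$. Moreover, an automorphism of $\T^2$ conjugates $f$ to a map $(x_1+\alpha,x_2+\beta(x_1))$ with $\beta$ of non-zero degree.
\end{prop}

A version for $C^\infty$-diffeomorphisms of arbitrary compact surfaces is given in \cite{Fr3}. The work closest to ours is \cite{Fr2}. Its main result, Theorem~7, concerns an ergodic volume-preserving $C^2$-diffeomorphism of $\T^3$ for which $n^{-\tau}Df^n$ converges uniformly to a non-zero function $g$ of class $C^1$. It states that $\tau\in\{1,2\}$ and that $f$ is $C^2$-conjugate to a map
\begin{equation}\label{skew3}
(x_1,x_2,x_3)\mapsto(x_1+\alpha,\ \ep x_2+\beta(x_1),\ x_3+\gamma(x_1,x_2)),\qquad \ep=\pm1.
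\end{equation}
The same paper shows that linear growth on $\T^4$ does not imply even a metric isomorphism with a skew product. We know of no later improvement in dimension three, and of no positive result of this kind in higher dimensions.

We strengthen the theorem of \cite{Fr2} in three ways. In Section~\ref{s:exp} we determine the possible exponents in every dimension. If $f$ is of class $C^1$ and $n^{-\tau}Df^n$ converges merely in measure, then $\tau$ is one of $1,\dots,d-1$ (Theorem~\ref{t:exp}).

In Section~\ref{s:3} we classify the $C^1$-diffeomorphisms of $\T^3$ for which the convergence holds in $L^1$ and the limit is continuous (Theorem~\ref{t:3}). In particular, uniform growth is classified with no hypothesis on the limit. The conjugacy to (\ref{skew3}) is a homeomorphism, and it is of class $C^k$ when $g$ is. This is optimal for every finite $k\ge0$, even among $C^\infty$-diffeomorphisms (Theorem~\ref{t:sharp}). The case $k=1$ shows that ``$C^2$-conjugate'' in \cite[Theorem~7]{Fr2} has to be replaced by ``$C^1$-conjugate''. The derivative is lost in Appendix~A of that paper, where the flow of a $C^2$ Hamiltonian is taken to be $C^2$.

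In Section~\ref{s:d} we show that, in spite of the example on $\T^4$, there is a structure theorem in every dimension for the largest exponent. If $n^{1-d}Df^n$ converges uniformly to a function without zeros, then $f$ is topologically conjugate to a triangular map and metrically isomorphic to a $(d-1)$-step skew product (Theorem~\ref{t:d}). Zeros are automatically absent when $d\le3$, when $f$ is minimal, and when $g$ is of class $C^{d-2}$. The conclusion fails for $\tau\le d-3$. We leave open the case $\tau=d-2$ for $d\ge4$.

\section{The exponent of growth}\label{s:exp}

We write $\lambda$ for Lebesgue measure on a torus of any dimension, and $e_1,\dots,e_d$ for the standard basis of column vectors. A map of a torus and a fixed lift of it are denoted by the same letter. The {\em linear part} of $f$ is the integer matrix $N$ with $f(x+a)=f(x)+Na$ for $a\in\Z^d$. Thus $\int Df^n\,d\lambda=N^n$.

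\begin{df}
Let $\tau>0$. A $C^1$-diffeomorphism $f$ of $\T^d$ has {\em $\tau$-polynomial growth in measure} if $n^{-\tau}Df^n$ converges in measure to a function $g:\T^d\to M_d(\R)$ which is not almost everywhere zero. We call $g$ the {\em limit function}. We speak of {\em $L^1$-growth} or {\em uniform growth} when the convergence holds in $L^1$ or uniformly.
\end{df}

\begin{ex}\label{e:aff}
Let $\tau\in\{1,\dots,d-1\}$, and let $1,\alpha_1,\alpha_{\tau+2},\dots,\alpha_d$ be rationally independent. The affine map
\[x\mapsto(x_1+\alpha_1,\ x_2+x_1,\dots,x_{\tau+1}+x_\tau,\ x_{\tau+2}+\alpha_{\tau+2},\dots,x_d+\alpha_d)\]
is ergodic and has $\tau$-polynomial uniform growth, with $g=e_{\tau+1}e_1^T/\tau!$.
\end{ex}

No other exponent occurs, whether or not $f$ is ergodic.

\begin{theo}\label{t:exp}
Let $f$ be a volume-preserving $C^1$-diffeomorphism of $\T^d$ with $\tau$-polynomial growth in measure. Then $\tau$ is an integer, and $(\tau+1)\rank g(x)\le d$ for a.e.\ $x$. In particular $\tau\le d-1$.
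\end{theo}

\begin{proof}
Dividing $Df^{n+1}=(Df^n\circ f)\,Df$ by $n^\tau$ and passing to the limit gives
\begin{equation}\label{inv}
g=(g\circ f)\,Df\quad\text{a.e.}
\end{equation}
Hence the orthogonal projection $\Pi(x)$ onto $\im g(x)$ satisfies $\Pi\circ f=\Pi$ a.e. Let $g^+$ be the Moore--Penrose inverse of $g$. It is measurable and $gg^+=\Pi$. For $i,j\ge1$ put
\[L_{i,n}=n^{-\tau}Df^{in},\qquad R_{j,n}=(Df^{jn}g^+)\circ f^{-jn}.\]
By the chain rule,
\[L_{i,n}R_{j,n}-(i+j)^\tau\Pi=\big(n^{-\tau}Df^{(i+j)n}g^+-(i+j)^\tau\Pi\big)\circ f^{-jn}.\]
This tends to zero in measure, because $f$ preserves $\lambda$.

Fix $m$. The block matrix $[L_{i,n}R_{j,n}]_{i,j\le m}$ factors through $\R^d$, so its rank is at most $d$. Along a subsequence it converges a.e.\ to the tensor product of $[(i+j)^\tau]_{i,j\le m}$ with $\Pi$. Therefore the infinite Hankel matrix $[(i+j)^\tau]_{i,j\ge1}$ has a finite rank $r$, and $r\cdot\rank g\le d$ a.e.

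As in Kronecker's theorem on Hankel matrices, finite rank gives a recurrence: there are $c_1,\dots,c_{r+1}$, not all zero, with $\sum_jc_j(i+j)^\tau=0$ for all $i\ge1$. Divide by $i^\tau$ and expand in powers of $1/i$. We get
\[\binom{\tau}{l}\sum_{j=1}^{r+1}c_j\,j^l=0\qquad(l\ge0).\]
By the Vandermonde determinant, the sum is non-zero for some $l\le r$. For this $l$ we have $\binom\tau l=0$. So $\tau$ is an integer and $\tau+1\le l\le r$.
\end{proof}

The next lemma serves both of the following sections. Part (a) is a variant of \cite[Lemma~4]{Fr2}. The comparison with $N^n$ in part (b) is made in \cite[Lemma~10]{Fr2} for constant $g$.

\begin{lem}\label{l:str}
Let $f$ be an ergodic volume-preserving $C^1$-diffeomorphism of $\T^d$ with $\tau$-polynomial $L^1$-growth and a continuous limit function $g$.
\begin{itemize}
\item[(a)] There is a subspace $V\ne0$ such that $\im g(x)\subset V$ for all $x$, with equality a.e. For $v\in V$ we have $f(x+v)=f(x)+v$ and $g(x)v=0$.
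\item[(b)] The matrix $\bar g=\int g\,d\lambda$ is rational and non-zero. If $\tau=d-1$, then $(N-I)^d=0\neq(N-I)^{d-1}$.
\item[(c)] Suppose that $V=\R e_d$. Then the last row of $g$ is a constant multiple of $D\xi$ for a non-constant $C^1$-map $\xi:\T^d\to\T$. This map is independent of $x_d$, and $\xi\circ f-\xi$ is an irrational constant.
\end{itemize}
\end{lem}

\begin{proof}
(a) By ergodicity, $\Pi$ is a.e.\ the projection onto a fixed subspace $V$. In the identity
\[(Df\circ f^n)\,(n^{-\tau}Df^ng^+)=n^{-\tau}Df^{n+1}g^+\]
the first factor is bounded, while the second factor and the right side tend to $\Pi$ in measure. So $(Df\,\Pi-\Pi)\circ f^n\to0$ in measure. The distribution of this function does not depend on $n$, whence $Df\,\Pi=\Pi$. Thus $Df^n(x)v=v$ for all $x$, $n$ and $v\in V$, and (a) follows.

(b) The rows of $g$ are continuous $1$-forms and $L^1$-limits of closed forms. Hence $g=DG$ for a $C^1$-map $G:\R^d\to\R^d$, and $G(x+a)=G(x)+\bar ga$ for $a\in\Z^d$. By (\ref{inv}), $G\circ f-G$ is constant. If $\bar g=0$, then $G$ is a function on $\T^d$, and integration shows that the constant is zero. Ergodicity then gives $g=0$, a contradiction.

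Next, $\bar g=\lim n^{-\tau}N^n$, so $\bar g(N-I)=0$. The space $\R^d$ is the direct sum of the rational subspaces $\im(N-I)^d$ and $\ker(N-I)^d$. On the first of them $\bar g$ vanishes. On the second, $N^n=\sum_{l<d}\binom nl(N-I)^l$. As $\tau$ is an integer and the limit exists, $\bar g=(N-I)^\tau/\tau!$ there. So $\bar g$ is rational. If $\tau=d-1$, then $\bar g\neq0$ forces the second subspace to have dimension $d$, which gives the last claim.

(c) Choose an integer $q\geq1$ such that $q\bar g$ is integral, and put $\xi=qG_d \bmod 1$. It is independent of $x_d$ because $ge_d=0$. If the constant $\xi\circ f-\xi$ were rational, some $e^{2\pi il\xi}$ with $l\ne0$ would be a non-constant invariant function.
\end{proof}

\section{Volume-preserving diffeomorphisms of the $3$-torus}\label{s:3}

We start with a family of examples which will be used in a construction below. Let $R_a$ denote the translation of $\T^2$ by $a$.

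\begin{ex}\label{e:mod}
Put $A_a(x,z)=(x+a,z+x_1)$ for $(x,z)\in\T^2\times\T$. Let $H$ be an area-preserving $C^\infty$-diffeomorphism of $\T^2$ with linear part $I$, let $u:\T^2\to\R$ be $C^\infty$, and put $K(x,z)=(H(x),z+u(x))$. If $a$ is Diophantine and $f=K^{-1}A_aK$, we call $(f,H)$ a {\em model}. Then $f$ is ergodic. With $E=e_3e_1^T$ we have $DA_a^m=I+mE$ and $D(K^{-1})E=E$. Consequently
\begin{equation}\label{model}
m^{-1}Df^m\to E\,DK=e_3\,DH_1\quad\text{uniformly},
\end{equation}
where $H_1$ is the first coordinate of $H$, viewed as a function on $\T^3$.
\end{ex}

The limit (\ref{model}) records the derivative of one coordinate of $H$ and ignores the other. This accounts for the regularity in the two theorems of this section.

\begin{theo}\label{t:3}
Let $f$ be an ergodic volume-preserving $C^1$-diffeomorphism of $\T^3$. Suppose that $f$ has $\tau$-polynomial uniform growth or, more generally, $\tau$-polynomial $L^1$-growth with a continuous limit function $g$. Then $\tau\in\{1,2\}$ and $g$ has no zeros. A volume-preserving homeomorphism conjugates $f$ to a map (\ref{skew3}) with $\alpha$ irrational, $\beta$ and $\gamma$ continuous, and $\ep=\det Df$. If $g$ is of class $C^k$, where $1\le k\le\infty$, this homeomorphism can be chosen to be a $C^k$-diffeomorphism.
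\end{theo}

\begin{theo}\label{t:sharp}
For every integer $k\ge0$ there is an ergodic volume-preserving $C^\infty$-diffeomorphism of $\T^3$ which has $1$-polynomial uniform growth with a limit function of class $C^k$, and is not $C^{k+1}$-conjugate to any map (\ref{skew3}).
\end{theo}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Theorem~\ref{t:exp} gives $\tau\in\{1,2\}$. Let $V$ be as in Lemma~\ref{l:str}, and let $L$ be the closure of its image in $\T^3$. Then $L$ is a subtorus, and $f$ commutes with the translations by $L$. Since $f$ is not a translation, $L\ne\T^3$.

{\em Case} 1: $\dim L=2$. After conjugating by an automorphism, $L=\{0\}\times\T^2$ and
\[f(x)=(F(x_1),\ x_2+\beta(x_1),\ x_3+\gamma(x_1)).\]
Here $F'=\pm1$ and $F$ is ergodic, so $F$ is an irrational rotation. Thus $f$ has the form (\ref{skew3}). By unique ergodicity of $F$, the sequence $n^{-1}Df^n$ converges uniformly to a constant. Hence $\tau=1$ and $g$ is a non-zero constant.

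{\em Case} 2: $\dim L=1$. After conjugating by an automorphism, $V=\R e_3$ and $f(x,z)=(F(x),z+\gamma_0(x))$, where $F$ is an ergodic area-preserving $C^1$-diffeomorphism of $\T^2$. Lemma~\ref{l:str}(c) gives a non-constant $C^1$-map $\xi:\T^2\to\T$ with $\xi\circ F-\xi$ constant. It is of class $C^{k+1}$ when $g$ is of class $C^k$. By Theorem~\ref{t:app} in the Appendix, $D\xi$ has no zeros, so neither has $g$. If $\psi$ is the map provided by that theorem, then $\psi\times\mathrm{Id}$ is the required conjugacy, and $\gamma=\gamma_0\circ\psi$.
\end{proof}

For Theorem~\ref{t:sharp} we use the method of approximation by conjugation of Anosov and Katok \cite{AK}. In order to keep the growth of the derivative in the limit, we control all iterates at once by means of
\[\Delta(f,f')=\sup_{m\ge1}m^{-1}\|Df^m-Df'^m\|_{\sup}.\]
Fix $k\geq0$ and a complete metric $d_\infty$ on the group of $C^\infty$-diffeomorphisms of $\T^3$. For a homeomorphism $H$ of $\T^2$ put $\varphi^t_H=H^{-1}R_{(0,t)}H$. Let $\Gamma(H)$ be the supremum of the absolute values of all partial derivatives of orders $1,\dots,k+1$ of all the maps $\varphi_H^t$. We set $\Gamma(H)=\infty$ if one of these maps is not $C^{k+1}$.

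\begin{lem}\label{l:step}
For every model $(f,H)$ and every $\delta>0$ there is a model $(f',H')$ such that $\Gamma(H')>1/\delta$ and each of the following numbers is less than $\delta$:
\[d_\infty(f,f'),\qquad \Delta(f,f'),\qquad \|H'^{\pm1}-H^{\pm1}\|_{\sup},\qquad \|H_1'-H_1\|_{C^{k+1}}.\]
\end{lem}

\begin{proof}
Write $f=K^{-1}A_aK$. We shall choose, in this order, a rational vector $b\in q^{-1}\Z^2$ close to $a$, a large multiple $M$ of $q$, and a Diophantine vector $a'$ close to $b$.

Let $\chi^\sigma$ be the Hamiltonian flow of $\cos(2\pi x_1)\cos(2\pi qx_2)$ on $\R^2$. Then $\chi^\sigma(x)=x+\sigma Y(\sigma,x)$, where $Y$ is smooth, $(\Z\times q^{-1}\Z)$-periodic in $x$, and $Y(0,\cdot)$ is the Hamiltonian vector field. Put $\sigma=M^{-k-1/2}$, $L=\diag(M,1)$ and $h=L^{-1}\chi^\sigma L$, so that
\[h(x)=\Big(x_1+\frac{\sigma}{M}Y_1(\sigma,Mx_1,x_2),\ x_2+\sigma Y_2(\sigma,Mx_1,x_2)\Big).\]
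This is an area-preserving diffeomorphism of $\T^2$ which commutes with $R_b$. As $M\to\infty$:
\begin{itemize}
\item[(i)] $h^{\pm1}\to\mathrm{Id}$ uniformly, and $\|h_1-x_1\|_{C^{k+1}}=O(M^{-1/2})$;
\item[(ii)] the first row of $D(h^{-1}R_ch)$ tends to $(1,0)$, uniformly on $\T^2$ and in $c\in\R^2$;
\item[(iii)] the $C^{k+1}$-norm of $h^{-1}R_{(0,1/2q)}h$ tends to infinity.
\end{itemize}
Indeed, (i) is read off the formula for $h$, and (ii) holds because $D(h^{-1}R_ch)=L^{-1}(I+O(\sigma))L$. The translation in (iii) changes the sign of the Hamiltonian, so $h^{-1}R_{(0,1/2q)}h=R_{(0,1/2q)}h^2$. The $(k+1)$-st derivative in $x_1$ of the second coordinate of $h^2$ has supremum norm of order $\sigma M^{k+1}=M^{1/2}$.

Now define
\[G(x,z)=(h^{-1}R_{a'}h(x),\ z+x_1),\qquad f'=K^{-1}GK,\qquad H'=hH.\]
The map $h\times\mathrm{Id}$ conjugates $G$ to $(y,z)\mapsto(y+a',z+y_1+w(y))$, where $w(y)=(h^{-1}y)_1-y_1$. The function $w$ has mean zero, since $h$ belongs to an area-preserving flow whose vector field has mean zero. As $a'$ is Diophantine, $w=W\circ R_{a'}-W$ for a $C^\infty$-function $W$. A further conjugation by $(y,z)\mapsto(y,z-W(y))$ yields $A_{a'}$. So $(f',H')$ is a model. By (i) and (iii), the requirements on $H'$ hold for large $M$.

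We have $G\to A_b$ in $C^\infty$ as $a'\to b$, and $A_b\to A_a$ as $b\to a$. So our choices make $d_\infty(f,f')$ as small as we wish.

It remains to estimate $\Delta$. We have
\[G^m(x,z)=\Big(h^{-1}R_{ma'}h(x),\ z+\sum_{i=0}^{m-1}(h^{-1}R_{ia'}h(x))_1\Big).\]
The matrix $D(h^{-1}R_ch)$ is a Lipschitz function of $c$ and equals $I$ at $c=mb$. Hence $\|D(h^{-1}R_{ma'}h)-I\|\le C(h)\,m\,|a'-b|$. Together with (ii), this shows that
\[\sup_{m\geq1} m^{-1}\|DG^m-I-mE\|_{\sup}\]
is arbitrarily small if $M$ is large and then $a'$ is close enough to $b$. Since $D(K^{-1})E=E$,
\begin{align*}
Df'^m-Df^m={}&\big(D(K^{-1})\circ G^mK\big)\big(DG^m\circ K-I-mE\big)DK\\
&+\big(D(K^{-1})\circ G^mK-D(K^{-1})\circ A_a^mK\big)DK.
\end{align*}
After division by $m$, the first term is small for all $m$. The second term is bounded by a constant depending only on $K$. After division by $m$ it is therefore less than $\delta/2$ for $m\ge m_0(K,\delta)$. For the finitely many $m<m_0$ it is small because $G$ is close to $A_a$.
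\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Starting from any model, obtain $(f_{n+1},H^{(n+1)})$ from $(f_n,H^{(n)})$ by Lemma~\ref{l:step} with $\delta=\delta_n$, where $\delta_{n+1}\le\delta_n/2$. Then $f_n$ converges in $C^\infty$ to a volume-preserving diffeomorphism $f(x,z)=(F(x),z+\gamma_0(x))$ with $\det DF=1$. The maps $H^{(n)}$ and their inverses converge uniformly to a homeomorphism $H$ and its inverse. The first coordinates converge in $C^{k+1}$ to $\xi=H_1$, which is not constant. Since $\Delta(f_n,f)\le2\delta_n$, (\ref{model}) gives
\begin{equation}\label{lim}
m^{-1}Df^m\to e_3\,D\xi\quad\text{uniformly}.
\end{equation}

We impose two more conditions on $\delta_n$. First, by the mean ergodic theorem the ergodic volume-preserving diffeomorphisms form an intersection $\bigcap_n\mathcal O_n$ of open sets. We take $\delta_n$ so small that $f\in\mathcal O_n$. Second, difference quotients show that $\Gamma$ is lower semicontinuous at smooth maps, with respect to uniform convergence of the maps and their inverses. We take $\delta_n$ so small that $\Gamma(H)>\Gamma(H^{(n)})-1$. As a result $f$ is ergodic and $\Gamma(H)=\infty$.

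The flow $\varphi^t_{H^{(n)}}$ is the Hamiltonian flow of $H^{(n)}_1$. Passing to the limit, we see that the orbits of $\varphi^t=\varphi^t_H$ are integral curves of $X=(-\xi_{x_2},\xi_{x_1})$. By Theorem~\ref{t:app}, the field $X$ has no zeros, is uniquely integrable and is $F$-invariant. As $\varphi^t$ is periodic in $t$ and $\Gamma(H)=\infty$,
\begin{itemize}
\item[$(*)$] the map $(t,x)\mapsto\varphi^t(x)$ is not of class $C^{k+1}$.
\end{itemize}
It follows that
\begin{itemize}
\item[$(**)$] there is no $C^{k+1}$-map $\theta:\T^2\to\T$ for which $D\theta\,X$ is a non-zero constant $c$.
\end{itemize}
Otherwise $(\xi,\theta)$ would be a local $C^{k+1}$-diffeomorphism with $(\xi,\theta)\circ\varphi^t=(\xi,\theta+ct)$, contrary to $(*)$.

Suppose that a $C^{k+1}$-diffeomorphism $\Psi$ makes $\Psi f\Psi^{-1}$ a map (\ref{skew3}). Then $\ep=1$, because $f$ preserves orientation. View $X$ as a field on $\T^3$ with third coordinate zero. The map $f$ preserves $e_3$, and it preserves $X$ modulo $e_3$. We use repeatedly that continuous invariant functions are constant.

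The form $D\Psi_1$ is invariant, so $D\Psi_1e_3$ is a constant $c$. Dividing $D\Psi_1=(D\Psi_1\circ f^m)Df^m$ by $m$ and using (\ref{lim}), we get $c\,D\xi=0$. So $c=0$ and $\Psi_1$ does not depend on $z$. Now $D\Psi_1X$ is invariant, hence zero by $(**)$. Thus $\ker D\Psi_1$ is spanned by $X$ and $e_3$.

The invariant field $(D\Psi)^{-1}e_3$ lies in this plane, so it equals $c_1X+c_2e_3$. The function $c_1$ is invariant, hence constant. If $c_1\ne0$, the $C^{k+1}$-flow $\Psi^{-1}(\Psi(\cdot)+te_3)$ projects to $\varphi^{c_1t}$, contrary to $(*)$. If $c_1=0$, then $D\Psi_2e_3=0$, so $\Psi_2$ does not depend on $z$. From $\Psi_2\circ f=\Psi_2+\beta\circ\Psi_1$ we see that $D\Psi_2X$ is invariant. It is non-zero because $D\Psi_1$ and $D\Psi_2$ are linearly independent. This contradicts $(**)$.
\end{proof}

\section{The $d$-dimensional case}\label{s:d}

Two examples show what can be expected in higher dimensions.

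\begin{ex}
Section~4 of \cite{Fr2} gives a weakly mixing area-preserving $C^\infty$-diffeomorphism $F$ of $\T^2$ with $n^{-1}DF^n\to0$ uniformly. For $1\le\tau\le d-3$, take its product with the map of Example~\ref{e:aff} on $\T^{d-2}$. The product is ergodic and has $\tau$-polynomial uniform growth with a constant limit. It has a weakly mixing factor, so it is not isomorphic to an iterated skew product over a rotation. This is the argument given in \cite{Fr2} for $d=4$.
\end{ex}

\begin{ex}
Let $A$ be the map of Example~\ref{e:aff} with $\tau=d-1$. Let $K$ be any volume-preserving $C^1$-diffeomorphism commuting with the translations along $e_d$. Then $K^{-1}AK$ has $(d-1)$-polynomial uniform growth, and its limit function $e_d\,DK_1/(d-1)!$ has no zeros. The coordinates $K_2,\dots,K_{d-1}$ do not appear in the limit, so they will have to be recovered from lower order terms of $Df^n$.
\end{ex}

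\begin{theo}\label{t:d}
Let $d\ge2$, and let $f$ be an ergodic volume-preserving $C^1$-diffeomorphism of $\T^d$ with $(d-1)$-polynomial uniform growth. Suppose that the limit function $g$ has no zeros. This is always so if $d\le3$, if $f$ is minimal, or if $g$ is of class $C^{d-2}$. Then
\begin{itemize}
\item[(a)] $f$ is topologically conjugate to a map $T(x)=(T_1(x_1),T_2(x_1,x_2),\dots,T_d(x_1,\dots,x_d))$, where each $T_j$ is an orientation-preserving circle homeomorphism in its last variable;
\item[(b)] $(f,\lambda)$ is metrically isomorphic to a skew product
\[x\mapsto(x_1+\alpha,\ x_2+\beta_1(x_1),\ \dots,\ x_d+\beta_{d-1}(x_1,\dots,x_{d-1}))\]
on $(\T^d,\lambda)$, with $\alpha$ irrational and the $\beta_j$ measurable.
\end{itemize}
\end{theo}

We first justify the claim about zeros. By Theorem~\ref{t:exp}, the space $V$ of Lemma~\ref{l:str} is a line, so $V=\im\bar g=\im(N-I)^{d-1}$. Choose a basis of $\Z^d$ adapted to the flag of kernels of the powers of $N-I$. From now on $N$ is lower triangular, with ones on the diagonal and non-zero entries just below it, and $V=\R e_d$.

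The zero set of $g$ is closed, and it is invariant by (\ref{inv}). So it is empty if $f$ is minimal. If it is not empty, the critical values of the map $\xi$ of Lemma~\ref{l:str}(c) form a non-empty closed set invariant under an irrational rotation, so they fill $\T$. This cannot happen if $g\in C^{d-2}$, since the critical values of a $C^{d-1}$-function of $d-1$ variables form a null set \cite{Mo}. This covers $d=2$, and Theorem~\ref{t:3} covers $d=3$.

The proof of the theorem takes four lemmas. The first provides a sequence of charts in which long stretches of the dynamics are nearly affine. These are delay coordinates, in the spirit of \cite{Ta}. The second extracts invariant foliations by the cone argument of the Hadamard--Perron theorem \cite[\S6.2]{KH}. The last two exclude atoms in the conditional measures.

Put $\tau=d-1$. Give $\R^d$ the maximum norm, and identify $p\in\R^d$ with the polynomial $p(t)=\sum_jp_jt^{d-j}$. Define linear maps $B$ and $S_u$ by
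\[(Bp)(t)=p(2t),\qquad (S_up)(t)=p(t+u).\]
Thus $B=\diag(2^{d-1},\dots,2,1)$, and $S_u$ is lower triangular and unipotent with $(S_u)_{j+1,j}=(d-j)u$.

Let $\phi_l:\R^d\to\R$ be the last coordinate of $f^l$. Let $P_n(x)$ be the polynomial of degree at most $\tau$ which takes the value $\phi_{in}(x)$ at $t=i$, for $i=0,\dots,\tau$. For $a\in\R^d$, let $\Lambda_na$ be the polynomial whose value at each integer $i$ is $(N^{in}a)_d$. Then $P_n(x+a)=P_n(x)+\Lambda_na$ for $a\in\Z^d$. The polynomial $\Lambda_1e_j$ has degree exactly $d-j$. Let $c_j$ be its leading coefficient, so that $c_d=1$. Put
\[J_n=\diag(c_jn^{d-j})_{j=1}^d,\qquad H_n=\Lambda_n^{-1}P_n,\qquad \Phi_n=J_nH_n.\]
Since $(\Lambda_na)(t)=(\Lambda_1a)(nt)$, we have $\Lambda_nJ_n^{-1}\to I$. The map $H_n$ commutes with integer translations. Evaluation at $t=0$ shows that both $H_n$ and $\Phi_n$ have last coordinate $x_d$.

\begin{lem}\label{l:chart}
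For large $n$, the maps $H_n$ and $\Phi_n$ are diffeomorphisms of $\R^d$. Moreover, uniformly on $\R^d$ and in $0\le l\le n$,
\[D(\Phi_{2n}\Phi_n^{-1})\to B,\qquad D(\Phi_nf^l\Phi_n^{-1})-S_{l/n}\to0.\]
\end{lem}

\begin{proof}
Let $\omega$ be the last row of $g$. As it has no zeros, there is a bounded vector field $v$ with $\omega v=1$. For $j=1,\dots,d$ put $w_j=n^{-\tau}(Df^{jn}v)\circ f^{-jn}$ and $b_j(t)=(t+j)^\tau$. Uniformly on $\R^d$ and in $0\le l\le2dn$,
\[D\phi_l\,w_j=n^{-\tau}(D\phi_{l+jn}\,v)\circ f^{-jn}=b_j(l/n)+o(1).\]
Interpolating and using $\Lambda_nJ_n^{-1}\to I$, we obtain, for $0\le l\le n$,
\[D\Phi_nw_j=b_j+o(1),\quad D\Phi_{2n}w_j=Bb_j+o(1),\quad D(\Phi_nf^l)w_j=S_{l/n}b_j+o(1).\]
The polynomials $b_1,\dots,b_d$ form a basis, by the Vandermonde determinant. So $D\Phi_n$ is invertible everywhere for large $n$. Then $H_n$ induces a covering of $\T^d$ homotopic to the identity, which is a diffeomorphism. The two limits follow from the last display.
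\end{proof}

Fix a small number $\eta\in(0,1)$. Its size, and all constants in $O(\eta)$, depend only on $d$. Choose $n_0$ so that for $n\ge n_0$ the map $H_n$ is a diffeomorphism and both errors in Lemma~\ref{l:chart} have norm at most $\eta/10$. Put $n_m=2^mn_0$. Each of the sequences
\begin{equation}\label{seq}
p^m=\Phi_{n_m}(y)-\Phi_{n_m}(x),\qquad p^m=D\Phi_{n_m}(x)w\qquad(m\ge0)
\end{equation}
then satisfies $\|p^{m+1}-Bp^m\|\le\frac\eta{10}\|p^m\|$.

Given $1\le j\le d-1$, write $p=(p',p'')\in\R^j\times\R^{d-j}$, and put
\[C_j=\{p:\|p'\|\le\eta\|p''\|\},\qquad \mu=2^{d-j-1}.\]
If $p^m\notin C_j$, then $\eta\|p^m\|\le\|(p^m)'\|$, and so
\[\|(p^{m+1})'\|\ge1.9\mu\|(p^m)'\|,\qquad \eta\|(p^{m+1})''\|\le1.1\mu\|(p^m)'\|.\]
In particular,
\begin{equation}\label{back}
p^m\in C_j\ \Longrightarrow\ p^l\in C_j\ \text{ for all } l\le m.
\end{equation}
If $p^{m+1}\in C_j$, then $\|p^{m+1}\|=\|(p^{m+1})''\|\le1.1\mu\|p^m\|$. Hence the sequence stays in $C_j$ for all $m$ if and only if $\|p^m\|=O((1.5\mu)^m)$. In this case we call it {\em $j$-slow}.

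Let $W_j(x)$ be the set of those $y$, and $E_j(x)$ the set of those $w$, for which the corresponding sequence in (\ref{seq}) is $j$-slow. Put also $W_0(x)=E_0(x)=\R^d$, $W_d(x)=\{x\}$ and $E_d(x)=0$. Let $\pi_j$ consist of the last $d-j$ coordinates of $H_{n_0}$. Finally, for $1\le j\le d-1$ put
\[G_{j,m}(x)=\big(H_{n_m}(x)',\ \pi_j(x)\big).\]

\begin{lem}\label{l:fol}
The sets $W_j(x)$ are the classes of a closed equivalence relation, which is invariant under $f^{\pm1}$ and under $\Z^d$. They decrease with $j$, and $\pi_j$ maps each of them homeomorphically onto $\R^{d-j}$. The sets $E_j(x)$ are subspaces of dimension $d-j$, and they form a continuous $Df$-invariant flag on $\T^d$. Each $G_{j,m}$ induces a bijection of $\T^d$.
\end{lem}

\begin{proof}
Let $1\le j\le d-1$. The description of slowness by growth shows that we have an equivalence relation and linear subspaces, both decreasing with $j$. It also gives invariance under $f^{\pm1}$, because $D(\Phi_nf\Phi_n^{-1})\to I$ uniformly. Invariance under $\Z^d$ is clear. The description by cones shows that the conditions $y\in W_j(x)$ and $w\in E_j(x)$ are closed.

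If $H_{n_m}(x)'=H_{n_m}(y)'$, then $p^m\in C_j$, so $p^0,\dots,p^m\in C_j$ by (\ref{back}). The condition $p^0\in C_j$ implies
\begin{equation}\label{lip}
\|y-x\|\le \mathrm{const}\,\|\pi_j(y)-\pi_j(x)\|.
\end{equation}
Thus $G_{j,m}$ is injective on $\R^d$. It is continuous and commutes with integer translations, so it is also onto.

Given $x$ and $u\in\R^{d-j}$, solve $G_{j,m}(y_m)=(H_{n_m}(x)',u)$. The points $y_m$ are bounded by (\ref{lip}), and each of their limit points $y$ satisfies $y\in W_j(x)$ and $\pi_j(y)=u$. As (\ref{lip}) holds for any two points of $W_j(x)$, the restriction of $\pi_j$ to $W_j(x)$ is a homeomorphism onto $\R^{d-j}$.

In the same way, $E_j(x)$ contains every limit of the $(d-j)$-dimensional spaces $\{w:(D\Phi_{n_m}(x)w)'=0\}$. A subspace of $C_j$ has dimension at most $d-j$, so $\dim E_j(x)=d-j$. Continuity follows from closedness and the constancy of the dimension.
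\end{proof}

We call a sequence of positive functions $u_m$ {\em tight} if $\sup_m\lambda\{u_m>R\}\to0$ as $R\to\infty$. Sequences bounded in $L^1$ are tight, and so are products of tight sequences.

\begin{lem}\label{l:tight}
For $1\le j\le d-1$, the functions $\det DG_{j,m}$ are positive, and their reciprocals form a tight sequence.
\end{lem}

\begin{proof}
{\em Step} 1: {\em triangular frames.} The subspace $D\Phi_{n_m}(x)E_{j-1}(x)$ is a graph over the coordinates $j,\dots,d$. It contains exactly one vector whose $j$-th coordinate is $1$ and whose later coordinates vanish. Take this vector as the $j$-th column of a matrix $U_m(x)$. This matrix is upper triangular and unipotent, with off-diagonal entries at most $\eta$ in absolute value.

The matrix $Z_m=U_m^{-1}D\Phi_{n_m}$ maps each $E_j$ onto the span of $e_{j+1},\dots,e_d$, and its last row is $e_d^T$. Therefore the matrices
\begin{equation}\label{tri}
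Z_{m+1}Z_m^{-1}=B+O(\eta),\qquad (Z_m\circ f^l)\,Df^l\,Z_m^{-1}=S_{l/n_m}+O(\eta)\quad(0\le l\le n_m)
\end{equation}
are lower triangular. So is $Q_m=Z_mZ_0^{-1}$. Its diagonal entries $q_{j,m}$ are positive, and $q_{d,m}=1$. For every $j$, a matrix $B+O(\eta)$ maps the cone $\{\|p''\|\le\|p'\|\}$ into itself. Hence so does $Q_m$. Put
\[\rho_{j,m}=2^{-m(d-j)}q_{j,m}.\]

{\em Step} 2: {\em the sequences $1/\rho_{j,m}$ are tight.} Fix $j\le d-1$ and $m$. For $w\in E_{j-1}(x)\setminus E_j(x)$ define the slope
\[s_m(w)=(Z_m(x)w)_{j+1}/(Z_m(x)w)_j.\]
A lower triangular matrix $M$ acts on such slopes by $s\mapsto(M_{j+1,j+1}s+M_{j+1,j})/M_{jj}$. Taking $M=Q_m(x)$, we get
\begin{equation}\label{slope}
s_m(w)=\kappa(x)s_0(w)+r(x),\qquad \kappa=q_{j+1,m}/q_{j,m},\qquad |r|\le1,
\end{equation}
where the bound on $r$ is the cone condition for $Q_me_j$. By (\ref{tri}), for $0\le l\le n_m$ the map $Df^l(x)$ acts on $s_m$ by an affine map. Its linear coefficient lies in $[\frac12,2]$, and its constant term is within $\frac12$ of $(d-j)l/n_m$.

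For $0\le i\le2^m$ put $x^i=f^{in_0}(x)$ and $o_i=Z_0(x^i)^{-1}e_j$. Transport these vectors to the common point $f^{n_m}(x)$, and let
\[\sigma_i=s_m\big(Df^{n_m-in_0}(x^i)\,o_i\big).\]
Since $s_0(o_i)=0$, we have $|s_m(o_i)|\le1$, and so $|\sigma_i|\le d+2$. On the other hand, $s_0(Df^{n_0}(x^{i-1})o_{i-1})\ge\frac12$. By (\ref{slope}), the slope $s_m$ of this vector exceeds $s_m(o_i)$ by at least $\kappa(x^i)/2$. Hence $\sigma_{i-1}-\sigma_i\ge\kappa(x^i)/4$. Summing over $i$ gives
\[\sum_{i=1}^{2^m}\kappa(f^{in_0}x)\le8(d+2)\qquad\text{for every }x.\]
Now integrate, using the invariance of $\lambda$ and the equality $2^m\kappa=\rho_{j+1,m}/\rho_{j,m}$. We obtain
\[\int\frac{\rho_{j+1,m}}{\rho_{j,m}}\,d\lambda\le8(d+2).\]
As $\rho_{d,m}=1$, the function $1/\rho_{j,m}$ is a product of such ratios. So the sequence is tight.

{\em Step} 3: {\em the Jacobian.} The quotient $\det DG_{j,m}/\det DH_{n_0}$ is the upper left $j\times j$ minor of
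\[DH_{n_m}(DH_{n_0})^{-1}=J_{n_m}^{-1}\,U_mQ_mU_0^{-1}\,J_{n_0}.\]
The upper triangular unipotent factor $U_0^{-1}$ does not change this minor. Split $U=U_m$ and $Q=Q_m$ into blocks according to $\R^j\times\R^{d-j}$. Then
\[(UQ)_{11}=(U_{11}+U_{12}Q_{21}Q_{11}^{-1})\,Q_{11}.\]
The cone condition gives $\|Q_{21}Q_{11}^{-1}\|\le1$, so the first factor is $I+O(\eta)$. Consequently
\[\det DG_{j,m}\ge\tfrac12\,\rho_{1,m}\cdots\rho_{j,m}\,\det DH_{n_0}.\]
The function $\det DH_{n_0}$ is continuous and positive on $\T^d$, so Step~2 completes the proof.
\end{proof}

The images in $\T^d$ of the sets $W_j(x)$ will be called {\em $j$-leaves}. The map $\pi_j$ descends to a map $\T^d\to\T^{d-j}$.

\begin{lem}\label{l:null}
Let $0\le j\le d-1$, and let $A\subset\T^d$ be a Borel set. If $\pi_j(A\cap W)$ is null for every $j$-leaf $W$, then $\lambda(A)=0$.
\end{lem}

\begin{proof}
The case $j=0$ is trivial. For $j\geq1$ we may assume that $A$ is compact. Let $W^m(x)$ be the fibre through $x$ of the map $\T^d\to\T^j$, $y\mapsto H_{n_m}(y)'$.

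Suppose that $y_m\in W^m(x_m)$, and that $x_m\to x$ and $y_m\to y$ along a subsequence. Then $y$ lies on the $j$-leaf $W$ of $x$. To see this, take convergent lifts of $x_m$, and lifts of $y_m$ with $H_{n_m}(y_m)'=H_{n_m}(x_m)'$ and $\|\pi_jy_m-\pi_jx_m\|\le1$. These are bounded by (\ref{lip}), and we can pass to the limit in (\ref{back}).

So if $x_m\to x$ along a subsequence, every neighbourhood of the null set $\pi_j(A\cap W)$ eventually contains $\pi_j(A\cap W^m(x_m))$. By compactness, $\sup_x\lambda(\pi_j(A\cap W^m(x)))\to0$. The change of variables formula and Fubini's theorem now give
\[\int_A\det DG_{j,m}\,d\lambda=\lambda(G_{j,m}A)\le\sup_x\lambda\big(\pi_j(A\cap W^m(x))\big)\to0.\]
By Lemma~\ref{l:tight}, this is possible only if $\lambda(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:d}]
(a) For $1\le j\le d$, let $y_j(x)$ be the point of $W_j(x)$ at which $\pi_j$ vanishes; thus $y_d(x)=x$. It depends continuously on $x$, by (\ref{lip}) and the closedness of the relation. Let $\theta_j(x)$ be the $j$-th coordinate of $H_{n_0}(y_j(x))$, and put $\Theta=(\theta_1,\dots,\theta_d)$.

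If $a\in\Z^d$ and $a'=0$, then $x+a\in W_j(x)$, because $\Phi_n(x+a)-\Phi_n(x)=J_na\in C_j$. Hence $y_j(x+a)=y_j(x)+(a',0)$ for every $a\in\Z^d$, and $\Theta$ commutes with integer translations.

We claim that the level sets of $(\theta_1,\dots,\theta_j)$ are the classes $W_j$. These functions are clearly constant on each class. Conversely, suppose that they agree at $x$ and $\tilde x$. By induction $\tilde x\in W_{j-1}(x)$. The points $y_j(x)$ and $y_j(\tilde x)$ then lie in $W_{j-1}(x)$ and have the same image under $\pi_{j-1}$. So they coincide, which proves the claim.

For $j=d$ the claim says that $\Theta$ is injective. It is onto because it commutes with integer translations, so it induces a homeomorphism of $\T^d$. By the claim and Lemma~\ref{l:fol}, both $T=\Theta f\Theta^{-1}$ and its inverse are triangular. Hence $T_j$ is a homeomorphism in $x_j$. Its degree is $N_{jj}=1$.

(b) Let $\nu=\Theta_*\lambda$, and write $x_{<j}=(x_1,\dots,x_{j-1})$. Let $\nu_{x_{<j}}$ be a Borel version of the conditional distribution of $x_j$ given $x_{<j}$. Let $A_j$ be the set of all $x$ such that $x_j$ is an atom of $\nu_{x_{<j}}$.

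The set $\Theta^{-1}A_j$ meets each $(j-1)$-leaf in countably many $j$-leaves. The image of a $j$-leaf under $\pi_{j-1}$ is a continuous graph over the last $d-j$ coordinates, so it is null. By Lemma~\ref{l:null}, $\nu(A_j)=0$. Thus almost all the conditional measures are non-atomic.

We can therefore use Rosenblatt's transformation \cite{Ro}, given by $\mathcal R(x)_j=\nu_{x_{<j}}([0,x_j])$. The distribution function of a non-atomic probability measure on $\T$ is an isomorphism onto $(\T,\lambda)$. By induction on $j$, the map $\mathcal R$ is an isomorphism of $(\T^d,\nu)$ onto $(\T^d,\lambda)$, and $\mathcal R(x)_{<j}$ determines $x_{<j}$ almost everywhere.

Since $\nu$ is $T$-invariant and $T^{\pm1}$ are triangular, $T_j(x_{<j},\cdot)$ carries $\nu_{x_{<j}}$ to $\nu_{(Tx)_{<j}}$ for a.e.\ $x$. It also preserves orientation, so
\[\mathcal R(Tx)_j=\mathcal R(x)_j+\nu_{(Tx)_{<j}}\big([0,T_j(x_{<j},0)]\big)\pmod 1.\]
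The last term is a measurable function of $\mathcal R(x)_{<j}$. For $j=1$ it is a constant $\alpha$, which is irrational by ergodicity.
\end{proof}

\appendix
\section{Eigenfunctions of class $C^1$ on the $2$-torus}

The idea of taking the Hamiltonian time of $\xi$ as a second coordinate comes from \cite[Appendix~A]{Fr2}, where $\xi$ is assumed to be a $C^2$ submersion. Action-angle coordinates of low regularity are studied in \cite{AX,AZ}. Here $\xi$ is only $C^1$ and may a priori have critical points. Sard's theorem does not apply, and we use ergodicity in its place.

\begin{theo}\label{t:app}
Let $F$ be an ergodic area-preserving $C^1$-diffeomorphism of $\T^2$, and put $\ep=\det DF$. Let $\xi:\T^2\to\T$ be a non-constant $C^1$-map such that $\xi\circ F-\xi$ is constant. Then the field $X=(-\xi_{x_2},\xi_{x_1})$ has no zeros, is uniquely integrable, and satisfies $DF\,X=\ep X\circ F$. There is an area-preserving homeomorphism $\psi$ of $\T^2$ such that
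\[F\psi(s,t)=\psi(s+\alpha,\ \ep t+\beta(s)),\]
with $\alpha$ irrational and $\beta$ continuous. If $\xi$ is of class $C^{k+1}$, where $1\le k\le\infty$, then $\psi$ can be chosen to be a $C^k$-diffeomorphism.
\end{theo}

\begin{proof}
The identity $DF\,X=\ep X\circ F$ follows from $\det(w,X)=D\xi\,w$ and the invariance of $D\xi$. The set $U=\{X\ne0\}$ is open, non-empty and invariant, so it has full measure.

{\em Step} 1: {\em flow boxes.} Near a point where, say, $\xi_{x_1}\ne0$, the functions $(s,y)=(\xi,x_2)$ are $C^1$-coordinates. In them $X=\xi_{x_1}\partial_y$, and area is $|\xi_{x_1}|^{-1}ds\,dy$. Replace $y$ by $t=\int_{y_0}^y\xi_{x_1}^{-1}dy$, where the integral is taken with $s$ fixed. In the continuous coordinates $(s,t)$, area is $ds\,dt$ and the integral curves of $X$ are exactly the curves $u\mapsto(s,t+u)$. So $X$ is uniquely integrable on $U$ and generates a continuous local flow $\varphi^t$ there. We have $F\varphi^t=\varphi^{\ep t}F$.

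Let $m_s$ be the measure $dt$ on the curve $U\cap\xi^{-1}(s)$. Fubini's theorem in flow boxes gives
\begin{equation}\label{fub}
\lambda(A)=\int_\T m_s(A)\,ds\qquad\text{for Borel sets }A\subset U.
\end{equation}

{\em Step} 2: {\em almost every orbit is periodic.} Let $(-t_-(x),t_+(x))$ be the maximal time interval of the orbit of $x$ in $U$. The function $\min(t_-,t_+)$ is lower semicontinuous and $F$-invariant, hence a.e.\ constant. It takes a given finite value at no more than two points of each orbit, and so on a null set. Thus almost every orbit is defined for all time. By (\ref{fub}), almost every point lies on a level with $m_s(U)<\infty$. A complete orbit on such a level is periodic.

{\em Step} 3: {\em the period is constant.} Let $U'\subset U$ be the set of periodic points. Take $x\in U'$ with least period $P$, and a small flow box in which $x=(s_0,0)$. For $s$ near $s_0$ we have $\varphi^P(s,0)=(s,t(s))$, where $t(s)\to0$ as $s\to s_0$. So $(s,0)$ has period $P-t(s)$.

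This is its least period when $s$ is close to $s_0$. Indeed, the least periods are bounded below by the length of the box, so otherwise they would accumulate at a period of $x$ lying in $(0,P/2]$. Hence $U'$ is open and the least period is continuous on it. Being $F$-invariant, the least period is a constant $P$. We also see that each periodic orbit has arbitrarily thin open neighbourhoods which are products of an arc of levels with a circle.

{\em Step} 4: {\em every orbit is periodic.} By Step~3, the space $Q$ of orbits in $U'$ is a Hausdorff one-dimensional manifold with local coordinate $\xi$, and $U'\to Q$ is a circle bundle. The coordinate gives $Q$ an orientation and a length, and $F$ induces a map of $Q$ preserving both. Area projects to $P$ times length, so $Q$ has total length $1/P$.

Each component of $Q$ is therefore a circle or an open interval of finite length. Consider the function which vanishes on the circles, and on each interval equals the distance to the nearer end. It is $F$-invariant, hence a.e.\ constant. So there are no intervals. The preimage of a circle component is both open and compact in $\T^2$. Thus $U'=\T^2$ and $Q$ is a single circle.

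{\em Step} 5: {\em the conjugacy.} Identify $Q$ with $\T$ by rescaling its length. Then $F$ induces a rotation by some $\alpha$, which is irrational by ergodicity. The action $t\mapsto\varphi^{Pt}$ makes $\T^2\to Q$ a principal circle bundle over a circle, so it has a continuous section $c$. Put $\psi(s,t)=\varphi^{Pt}(c(s))$. This is a homeomorphism of $\T^2$, and it preserves area by (\ref{fub}). Define $\beta$ by $F(c(s))=\psi(s+\alpha,\beta(s))$. The required formula follows from $F\varphi^t=\varphi^{\ep t}F$.

If $\xi$ is $C^{k+1}$ with $k\ge1$, then the flow and the bundle are $C^k$, and $c$ can be chosen of class $C^k$. So $\psi$ is $C^k$. Finally $\det D\psi=\det(\psi_s,PX\circ\psi)=P\,(\xi\circ\psi)_s=1$, so $\psi$ is a $C^k$-diffeomorphism.
\end{proof}

\end{document}
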